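\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title[Braided Quantum Symmetries of Finite Spaces]{Braided Quantum Symmetries of Finite Spaces over Arbitrary Quasitriangular Quantum Groups}
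\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a quasitriangular locally compact quantum group act on a finite dimensional $\mathrm{C}^*$-algebra $B$. We show that a universal braided compact quantum group acting on $B$ exists if and only if the fixed point algebra is central in $B$. In particular, there is a braided quantum permutation group for every action on a finite set and every R-matrix. We also classify all braided compact quantum groups acting faithfully on $B$ in terms of ordinary ones. As an application, we obtain braided quantum symmetry groups of arbitrary finite graphs. An appendix contains the required facts on finite dimensional representations.
\end{abstract}

\maketitle

\section{Introduction}

Braided compact quantum groups were defined by Meyer, Roy and Woronowicz \cite{MRW}. One starts from a quantum group $\K$ with a unitary R-matrix $R$. The R-matrix deforms the minimal tensor product of $\K$-$\mathrm{C}^*$-algebras into a braided tensor product $\boxtimes$, and a braided compact quantum group over $\K$ has a comultiplication with values in this product. The base $\K$ need not be classical or compact. For example, Drinfeld doubles are allowed, so the theory includes braided quantum groups in Yetter--Drinfeld $\mathrm{C}^*$-algebras.

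We are interested in these objects as symmetries. In the unbraided setting, Wang \cite{Wan} proved that a finite dimensional $\mathrm{C}^*$-algebra $B$ has a universal compact quantum group of symmetries exactly when $B=C(X_N)$ for a set $X_N$ of $N$ points. The universal object is then the quantum permutation group $S_N^+$. For other $B$ one has to fix a state $\psi$, and one obtains $\Aut^+(B,\psi)$. Roy \cite{Roy} constructed braided analogues of $\Aut^+(B,\psi)$ over the circle group, and graph $\mathrm{C}^*$-algebras were treated over the same base in \cite{BJR}. Anshu, Bhattacharjee, Rahaman and Roy \cite{ABRR} considered $\Z_N=\Z/N\Z$ acting on $X_N$ by translation, with the R-matrix given by a primitive $N$-th root of unity. Their main theorem says that there is a universal braided compact quantum group acting on $X_N$, the anyonic quantum permutation group $S_N^+(R)$. Habbestad and Neshveyev \cite{HN} then obtained this and many other examples from Majid's transmutation \cite{Maj}, applied over an arbitrary compact abelian group.

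The base of all these braided compact quantum groups is a compact abelian group. Our first result removes the restrictions on the base, on the R-matrix and on the action from the main theorem of \cite{ABRR}. Throughout, $(\K,R)$ is \emph{any} quasitriangular locally compact quantum group.

\begin{theorem}\label{thm:A}
For every action of $\K$ on $X_N$, the braided quantum symmetry group of $X_N$ exists. Let $m$ and $\nu$ be the multiplication and the unit of $V=C(X_N)$. The underlying $\mathrm{C}^*$-algebra is universally generated by the entries of a unitary $N\times N$ matrix $a$ subject to
\begin{equation}\label{eq:pres}
a(\nu\otimes1)=\nu\otimes1,\qquad a(m\otimes 1)=(m\otimes 1)R_{21}^*a_{13}R_{21}a_{23},
\end{equation}
where $R$ acts on $V\otimes V$. The $*$-algebra generated by these entries is isomorphic, as a coalgebra, to the Hopf $*$-algebra of $S_N^+$.
\end{theorem}

The theorem is a special case of a necessary and sufficient condition. Let $B^{\K}$ be the fixed point algebra of $B=\bigoplus_k M_{n_k}(\C)$, and let $\tr=(\dim B)^{-1}\bigoplus_k n_k\Tr$ be its canonical trace.

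\begin{theorem}\label{thm:B}
Let $B$ be a finite dimensional $\K$-$\mathrm{C}^*$-algebra.
\begin{enumerate}
\item For every faithful $\K$-invariant state $\psi$ there is a universal braided compact quantum group $\Aut_R^+(B,\psi)$ acting on $B$ and preserving $\psi$. The trace $\tr$ is always such a state.
\item Every action of a braided compact quantum group on $B$ preserves some faithful $\K$-invariant state.
\item The braided quantum symmetry group of $B$, with no state prescribed, exists if and only if $B^{\K}$ is contained in the centre of $B$. It is then $\Aut_R^+(B,\tr)$.
\end{enumerate}
\end{theorem}

For trivial $\K$, part (3) is Wang's dichotomy. For nontrivial $\K$, noncommutative algebras can satisfy the criterion as well.

These theorems concern the terminal object of a category of actions. We can also describe all of its faithful objects. The action of $\K$ on $B$ turns out to factor through a faithful action of a compact quantum group $K$. Let $H\supseteq K$ be an ordinary compact quantum group acting faithfully on $B$. We call a tensor subcategory $\cD\subseteq\Rep H$ \emph{$R$-central} if restriction to $K$ is fully faithful on $\cD$, and the braiding $X\otimes Y\to Y\otimes X$ is $H$-equivariant for all $X\in\Rep H$ and $Y\in\cD$. From such a pair we construct a braided compact quantum group $H_{R,\cD}$.

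\begin{theorem}\label{thm:C}
The map $(H,\cD)\mapsto H_{R,\cD}$ is an order isomorphism from the pairs above onto the braided compact quantum groups acting faithfully on $B$, both taken up to the choice of a $\mathrm{C}^*$-completion.
\end{theorem}

The classical analogue is as follows. A group $G$ of permutations normalized by $K$ is determined by $H=GK$ together with $\cD=\Rep(H/G)$. When $\cD$ is trivial we write $H_R$; this is a $\mathrm{C}^*$-algebraic form of Majid's transmutation of $H$. As an application, we extend the existence theorem of \cite{ABRR} from circulant graphs to all finite graphs.

\begin{theorem}\label{thm:D}
For every action of $\K$ on a finite graph $\Gamma$, the braided quantum symmetry group of $\Gamma$ exists. It is $\Aut^+(\Gamma)_R$, where $\Aut^+(\Gamma)$ is Banica's quantum automorphism group.
\end{theorem}

The proofs of universality in \cite{Roy,ABRR} use that the bosonization is a compact quantum group, which fails when $\K$ is not compact. We work instead in covariant representations. There the matrix of a braided action factors as an R-matrix times the matrix of an ordinary $*$-homomorphism. This is a Hilbert space counterpart of Majid's description of the bosonization of a transmutation; see \cite[Theorem 7.4.10]{Maj} and \cite[Section 1]{HN}. The quadratic expression in \eqref{eq:pres} goes back to Majid's braided matrices.

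The article is arranged as follows. Section \ref{sec:def} recalls the definitions and constructs $H_{R,\cD}$. Section \ref{sec:sym} proves Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}, and includes an example with nonabelian statistics. Graphs are treated in Section \ref{sec:graph}. Appendix \ref{app} constructs $K$ and proves an invertibility lemma.

\subsection*{Notations}
As in \cite{MRW}, Hilbert spaces and $\mathrm{C}^*$-algebras are separable, apart from multiplier algebras $\cM(\cdot)$ and von Neumann algebras. Products of subspaces of a $\mathrm{C}^*$-algebra are closed linear spans. We use leg numbering and write $\Sigma$ for the flip. A linear map applied to a matrix is applied entrywise, and $\overline w=(w_{ij}^*)$. For a compact quantum group $H$, we write $\cO(H)$ for its Hopf $*$-algebra and $\Rep H$ for its finite dimensional unitary representations $(X,u^X)$. We identify compact quantum groups having the same $\cO(H)$, and refer to \cite{NT} for their basic theory.

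\section{Braided compact quantum groups - definitions and a construction}\label{sec:def}

Let $\K$ be a locally compact quantum group \cite{KV} and put $C=C_0(\K)$. A representation of $\K$ is a Hilbert space $L$ with a unitary $U^L\in\cM(\mathcal K(L)\otimes C)$ satisfying $(\id\otimes\Delta)U^L=U^L_{12}U^L_{13}$. The tensor product is given by $U^{L\otimes M}=U^L_{13}U^M_{23}$. An R-matrix in the sense of \cite{MRW} provides a unitary braiding, that is, unitaries $R=R_{L,M}$ on $L\otimes M$ with the following properties.
\begin{itemize}
\item[(R1)] $R_{L',M'}(s\otimes t)=(s\otimes t)R_{L,M}$ for intertwiners $s\colon L\to L'$ and $t\colon M\to M'$, and $R_{L,\C}=R_{\C,L}=1$.
\item[(R2)] $R_{L\otimes L',M}=R_{23}R_{13}$ and $R_{L,M\otimes M'}=R_{12}R_{13}$.
\item[(R3)] $R_{L,M}\Sigma\colon M\otimes L\to L\otimes M$ is an intertwiner.
\end{itemize}
These imply the Yang--Baxter equation $R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$. They also imply that $R$ fixes $\xi\otimes\zeta$ whenever $\xi$ or $\zeta$ is $\K$-fixed. On $L\otimes M$ we write $R_{21}=\Sigma R_{M,L}\Sigma$.

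A \emph{$\K$-$\mathrm{C}^*$-algebra} is a unital $\mathrm{C}^*$-algebra $A$ with an injective coaction $\rho\colon A\to\cM(A\otimes C)$ such that $\rho(A)(1\otimes C)=A\otimes C$. A representation of $A$ on $L$ is \emph{covariant} if $\rho$ is implemented by $x\mapsto U^L(x\otimes1)U^{L*}$. Given faithful covariant representations of $A$ on $L$ and of $A'$ on $M$, put
\[
j_1(x)=x\otimes1,\qquad j_2(y)=R_{L,M}(1\otimes y)R_{L,M}^*,\qquad A\boxtimes A'=j_1(A)j_2(A').
\]
By \cite{MRW}, this is a $\K$-$\mathrm{C}^*$-algebra, represented covariantly on $L\otimes M$ and independent of the choices. Moreover, $\boxtimes$ is associative and functorial for equivariant unital $*$-homomorphisms.

The GNS representation of an invariant state is covariant, with a $\K$-fixed cyclic vector. Taking the tensor product of the cyclic vectors, we see that invariant states $\omega,\omega'$ give an invariant state $\omega\boxtimes\omega'\colon j_1(x)j_2(y)\mapsto\omega(x)\omega'(y)$.

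\begin{definition}[\cite{MRW}]
A \emph{braided compact quantum group} $G$ is a $\K$-$\mathrm{C}^*$-algebra $A=C(G)$ with a coassociative equivariant unital $*$-homomorphism $\Delta_G\colon A\to A\boxtimes A$ such that $\Delta_G(A)j_1(A)=\Delta_G(A)j_2(A)=A\boxtimes A$.
\end{definition}

Let $V,W$ be finite dimensional representations of $\K$ and let $v=U^V$. A matrix $a\in\B(V)\otimes A$ is \emph{invariant} if $\rho(a)=v_{13}^*a_{12}v_{13}$. Equivalently, $a$ is an intertwiner of $V\otimes L$ for a faithful covariant representation $L$ of $A$. For operators $a$ on $V\otimes L$ and $b$ on $W\otimes L$, we put
\[
a^\flat=R_{V,L}^*\,a,\qquad a\odot b=R_{21}^*a_{13}R_{21}b_{23}\in\B(V\otimes W\otimes L).
\]
By (R3), $a$ is an intertwiner if and only if $\Sigma a^\flat\colon V\otimes L\to L\otimes V$ is one, that is, if and only if
\begin{equation}\label{eq:swap}
a^\flat_{12}v_{13}=U^L_{23}\,v_{13}a^\flat_{12}\,U^{L*}_{23}.
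\end{equation}

\begin{lemma}\label{lem:flat}
Let $a$, $b$ and $a'$ be intertwiners of $V\otimes L$, $W\otimes L$ and $V\otimes M$, respectively. Then
\begin{enumerate}
\item $(a\odot b)^\flat=a^\flat_{13}b^\flat_{23}$ on $V\otimes W\otimes L$;
\item $R_{21}a^\flat_{13}R_{23}^*=R_{23}^*a^\flat_{13}R_{21}$ on $V\otimes W\otimes L$;
\item $(j_1(a)j_2(a'))^\flat=R_{23}\,a^\flat_{12}(a')^\flat_{13}\,R_{23}^*$ on $V\otimes L\otimes M$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $V\otimes W\otimes L$, the operator $a_{13}$ commutes with $R_{21}R_{23}$, since the latter is $R_{W,V\otimes L}$ up to the order of the legs. Hence
\[
a\odot b=R_{23}a_{13}R_{23}^*b_{23}=R_{23}R_{13}a^\flat_{13}b^\flat_{23},
\]
which is (1). The same commutation and the equation $R_{21}R_{23}R_{13}=R_{13}R_{23}R_{21}$ give $R_{23}R_{21}a^\flat_{13}=a^\flat_{13}R_{21}R_{23}$, which is (2). On $V\otimes L\otimes M$, the operator $a_{12}$ commutes with $R_{23}R_{13}$, so
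\[
j_1(a)j_2(a')=a_{12}R_{23}R_{13}(a')^\flat_{13}R_{23}^*=R_{23}R_{13}R_{12}\,a^\flat_{12}(a')^\flat_{13}R_{23}^*.
\]
Since $R_{23}R_{13}R_{12}=R_{V,L\otimes M}R_{23}$, we obtain (3).
\end{proof}

For the rest of this section, let $H$ be a compact matrix quantum group and let $p\colon\cO(H)\to\cM(C)$ be a unital $*$-homomorphism respecting the comultiplications. Each $X\in\Rep H$ is then a representation of $\K$, with matrix $v^X=p(u^X)$. By a \emph{tensor subcategory} we mean a full subcategory containing $\C$ and closed under equivalence, direct sums, subobjects, tensor products and conjugates.

\begin{definition}
A tensor subcategory $\cD\subseteq\Rep H$ is \emph{$R$-central} if, for every $Y\in\cD$,
\begin{itemize}
\item[(C1)] every $\K$-fixed vector of $Y$ is $H$-fixed;
\item[(C2)] $R_{Y,X}\Sigma\colon X\otimes Y\to Y\otimes X$ is an $H$-intertwiner for all $X\in\Rep H$, that is, $R_{21}u^X_{13}u^Y_{23}=u^Y_{23}u^X_{13}R_{21}$.
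\end{itemize}
\end{definition}

By Frobenius reciprocity, (C1) says that restriction to $\K$ is fully faithful on $\cD$. The multiples of $\C$ form the \emph{trivial} $R$-central subcategory. We fix an $R$-central $\cD$, and let $P_X$ be the projection onto the largest subrepresentation of $X$ belonging to $\cD$.

\begin{definition}
A \emph{model} is a representation $L$ of $\K$ with a unital $*$-homomorphism $\pi\colon\cO(H)\to\B(L)$ such that the unitary
\[
t^X=R_{X,L}\,\pi(u^X)
\]
is an intertwiner of $X\otimes L$ for every $X\in\Rep H$. It is a \emph{$\cD$-model} if moreover $t^Y=1$ for all $Y\in\cD$.
\end{definition}

Put $\pi_l(x)=\pi(x_{(2)})\otimes p(x_{(1)})$ and $\pi_r(x)=\pi(x_{(1)})\otimes p(x_{(2)})$. By \eqref{eq:swap}, $(L,\pi)$ is a model exactly when
\begin{equation}\label{eq:model}
U^L\pi_l(x)U^{L*}=\pi_r(x)\qquad(x\in\cO(H)).
\end{equation}
Both sides are $*$-homomorphisms, so it suffices to check the condition on a generating representation. In any model, (R1) and Lemma \ref{lem:flat}(1) give
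\begin{equation}\label{eq:t}
t^{\C}=1,\qquad t^{X\otimes Y}=t^X\odot t^Y,\qquad (s\otimes1)t^X=t^Y(s\otimes1)
\end{equation}
for every $H$-intertwiner $s\colon X\to Y$. In particular, there is a linear map $\iota\colon\cO(H)\to\B(L)$ with $\iota(u^X)=t^X$ for all $X$.

\begin{lemma}\label{lem:alg}
In any model, the image of $\iota$ is a unital $*$-algebra. Its closure is a $\K$-$\mathrm{C}^*$-algebra represented covariantly on $L$.
\end{lemma}

\begin{proof}
Choose a nondegenerate $H$-invariant pairing $e\colon X\otimes\overline X\to\C$. By (R1) and (R2), $(1\otimes e)R_{12}=(1\otimes e)R_{13}^*$ on $Y\otimes X\otimes\overline X$. Thus the transpose of $R_{Y,X}$ in the leg $X$ is similar to $R_{Y,\overline X}^*$, and so is invertible. Now
\[
(R_{21}t^{X\otimes Y})_{(i,k),(j,l)}=\sum_{j',k'}(R_{21})_{(j',k),(j,k')}\,t^X_{ij'}t^Y_{k'l},
\]
and the coefficient matrix on the right is that partial transpose. Hence each product $t^X_{ij'}t^Y_{k'l}$ is a linear combination of entries of $t^{X\otimes Y}$.

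Next apply \eqref{eq:t} to a nondegenerate invariant pairing $e'\colon\overline X\otimes X\to\C$. This gives
\[
(e'\otimes1)(t^X_{23})^*=(e'\otimes1)R_{21}^*t^{\overline X}_{13}R_{21},
\]
so the image of $\iota$ is closed under adjoints.

Finally, $U^L(t^X_{ij}\otimes1)U^{L*}=\sum_{k,l}t^X_{kl}\otimes (v^{X}_{ki})^*v^X_{lj}$. So conjugation by $U^L$ defines an injective coaction on the closure. It satisfies the density condition because $v^X$ and $\overline{v^X}$ are invertible.
\end{proof}

The next proposition provides a model large enough for our purposes.

\begin{proposition}\label{prop:gns}
The functional $\phi$ on $\cO(H)$ defined by $\phi(u^X)=P_X$ is a state. Its GNS representation $(L,\pi,\Omega)$ is a $\cD$-model in which $\Omega$ is $\K$-fixed. If $\phi(xx^*)=0$, then $\iota(x)=0$ in every $\cD$-model.
\end{proposition}

\begin{proof}
Fix $X$ and write $u=u^X$. The action $s\mapsto u(s\otimes1)u^*$ of $H$ on $\B(X)$ preserves a faithful state. The map $\Phi(s)=(\id\otimes\phi)(u(s\otimes1)u^*)$ is the equivariant projection onto the largest subrepresentation $\cN\subseteq\B(X)$ belonging to $\cD$. Since $\cD$ is a tensor subcategory, $\cN$ is a unital $*$-subalgebra, and by Frobenius reciprocity $\ker\Phi$ is an $\cN$-bimodule. So $\Phi$ is a bimodule projection preserving a faithful state, hence a faithful conditional expectation.

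Write $X=\bigoplus_kE_k\otimes F_k$ with $\cN=\bigoplus_k\B(E_k)\otimes1$. Then $\Phi$ compresses to the diagonal blocks and applies faithful states to the factors $\B(F_k)$. Therefore $\Phi(s)=\sum_r\kappa_rs\kappa_r^*$ for operators $\kappa_r$ spanning the commutant $\cN'$. For $f\in\B(X)^*$ and $x=(f\otimes\id)(u)$, it follows that
\begin{equation}\label{eq:kraus}
\phi(xx^*)=\sum_r|f(\kappa_r)|^2.
\end{equation}
Every $x\in\cO(H)$ has this form for some $X$, so $\phi$ is a state.

In a $\cD$-model we have $t^{\cN\otimes X}=t^X_{23}$. The evaluation map $\cN\otimes X\to X$ is an $H$-intertwiner, so \eqref{eq:t} shows that $t^X$ commutes with $\cN\otimes1$. If $\phi(xx^*)=0$, then $f$ vanishes on $\cN'$ by \eqref{eq:kraus}, and so $\iota(x)=(f\otimes\id)(t^X)=0$. This proves the last assertion.

Now consider the GNS representation. As $P_X$ commutes with $v^X$, we have $\phi(x_{(2)})p(x_{(1)})=\phi(x_{(1)})p(x_{(2)})$. Hence the formula
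\[
U\,\pi_l(x)(\Omega\otimes c)=\pi_r(x)(\Omega\otimes c)\qquad(x\in\cO(H),\ c\in C)
\]
preserves inner products on the Hilbert $C$-module $L\otimes C$. Both families of vectors are total, because
\[
\pi(x)\Omega\otimes c=\pi_l(x_{(2)})\bigl(\Omega\otimes p(S^{-1}x_{(1)})c\bigr)=\pi_r(x_{(1)})\bigl(\Omega\otimes p(Sx_{(2)})c\bigr).
\]
So $U$ is a unitary that fixes $\Omega$ and satisfies \eqref{eq:model}. It sends $\pi(x)\Omega\otimes c$ to $\pi(x_{(2)})\Omega\otimes p(x_{(3)}S^{-1}x_{(1)})c$. Since $x\mapsto x_{(2)}\otimes x_{(3)}S^{-1}x_{(1)}$ is a right comodule structure, $U$ is a representation of $\K$. We thus have a model.

Let $Y\in\cD$ and $d=\pi(u^Y)-R_{Y,L}^*$. Subtracting Lemma \ref{lem:flat}(2) from (C2) gives
\[
R_{21}\pi(u^X)_{13}d_{23}=d_{23}\pi(u^X)_{13}R_{21}\qquad(X\in\Rep H).
\]
Hence the closed subspace $\{\zeta\in L: d(Y\otimes\zeta)=0\}$ is invariant under $\pi(\cO(H))$. It contains $\Omega$, since $\phi(u^Y)=1$ and $\Omega$ is $\K$-fixed. Therefore $d=0$, that is, $t^Y=1$.
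\end{proof}

A direct sum of $\cD$-models is a $\cD$-model. By taking a countable direct sum, we obtain one in which every $*$-polynomial in the entries of the $t^X$ has the largest norm possible in $\cD$-models. Let $\cO(H_{R,\cD})$ be the image of $\iota$ in this model, and let $C(H_{R,\cD})$ be its closure. Every $\cD$-model defines a covariant representation of $C(H_{R,\cD})$.

\begin{theorem}\label{thm:constr}
The formula $\Delta(t^X)=j_1(t^X)j_2(t^X)$ makes $H_{R,\cD}$ a braided compact quantum group. It has a state $h$ with $h(t^X)=P_X$, and $h$ is faithful on $\cO(H_{R,\cD})$. If $\cD$ is trivial, then $\iota\colon\cO(H)\to\cO(H_R)$ is an isomorphism of coalgebras.
\end{theorem}

\begin{proof}
Let $(L,\pi)$ be the defining model and put $\pi'(x)=R_{L,L}(\pi\otimes\pi)(\Delta_Hx)R_{L,L}^*$. By Lemma \ref{lem:flat}(3), $(L\otimes L,\pi')$ is a $\cD$-model with matrices $j_1(t^X)j_2(t^X)$. So $\Delta$ exists and is equivariant. Coassociativity is clear on the entries of the $t^X$. These entries span a dense subspace, so the two density conditions follow from
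\[
j_1(t^X)=\Delta(t^X)j_2(t^X)^*,\qquad j_2(t^X)^*=\Delta(t^X)^*j_1(t^X).
\]

Let $h$ be the vector state of $\Omega$ in the model of Proposition \ref{prop:gns}. As $R_{X,L}$ fixes $X\otimes\Omega$ pointwise, $\iota(x)^*\Omega=\pi(x)^*\Omega$. Therefore $h(\iota(x))=\phi(x)$ and $h(\iota(x)\iota(x)^*)=\phi(xx^*)$. Faithfulness follows from the last assertion of that proposition. If $\cD$ is trivial, then $\phi$ is the Haar state of $H$. It is faithful on $\cO(H)$, so $\iota$ is injective.
\end{proof}

\section{Braided quantum symmetries of finite quantum spaces}\label{sec:sym}

In this section $(B,\rho)$ is a finite dimensional $\K$-$\mathrm{C}^*$-algebra with basis $e_1,\dots,e_n$, multiplication $m$ and unit $\nu$. For an $n\times n$ matrix $w$ over an algebra, let $\alpha_w$ be the linear map $e_j\mapsto\sum_ie_i\otimes w_{ij}$. Write $\rho=\alpha_v$. The following is proved in Appendix \ref{app}.

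\begin{proposition}\label{prop:K}
The entries of $v$ generate a compact matrix quantum group $K$, with $C(K)\subseteq\cM(C)$. On $C(K)$ the counit is bounded and the Haar state is faithful. The trace $\tr$ is $\K$-invariant.
\end{proposition}

Any faithful invariant state $\psi$ makes $V=B$ a unitary representation of $\K$, with inner product $\psi(b^*b')$. The maps $m$ and $\nu$ are intertwiners. By (R1), the linear operators $R_{V,L}$ and $R_{L,V}$ do not depend on $\psi$. Left multiplication is a faithful covariant representation of $B$ on $V$.

\begin{lemma}\label{lem:unbraid}
Let $A$ be a $\K$-$\mathrm{C}^*$-algebra, represented faithfully and covariantly on $L$. The map $(x_i)\mapsto\sum_ij_1(e_i)j_2(x_i)$ is an isomorphism of Banach spaces $A^n\to B\boxtimes A$. For $a\in M_n(A)$, define $\eta_a(e_j)=\sum_ij_1(e_i)j_2(a_{ij})$. Then
\[
R_{V,L}^*\,\eta_a(b)\,R_{V,L}=\alpha_{a^\flat}(b)\qquad(b\in B).
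\]
In particular, $\eta_a$ is a unital $*$-homomorphism if and only if $\alpha_{a^\flat}$ is one.
\end{lemma}

\begin{proof}
Write $R=R_{V,L}$ and $R^*=(r_{ij})$ with $r_{ij}\in\B(L)$. By (R1) and (R2), $R^*(m\otimes1)=(m\otimes1)R_{13}^*R_{23}^*$. Inserting $e_j$ in the first leg gives $R^*j_1(e_j)R=\sum_ie_i\otimes r_{ij}$. Also $R^*j_2(x)R=1\otimes x$. Therefore
\[
R^*\Bigl(\sum_jj_1(e_j)j_2(x_j)\Bigr)R=\sum_ie_i\otimes\sum_jr_{ij}x_j.
\]
This proves the stated identity. Since $(r_{ij})$ is invertible, it also shows that the map $A^n\to B\boxtimes A$ is bounded below. Its range is dense by definition.
\end{proof}

\begin{definition}
An \emph{action} of a braided compact quantum group $G$ on $B$ is an equivariant unital $*$-homomorphism $\eta\colon B\to B\boxtimes C(G)$ such that
\[
(\id\boxtimes\Delta_G)\eta=(\eta\boxtimes\id)\eta,\qquad \eta(B)j_2(C(G))=B\boxtimes C(G).
\]
By Lemma \ref{lem:unbraid}, $\eta=\eta_a$ for a unique $a$, called the \emph{matrix} of the action. The action is \emph{faithful} if the entries of $a$ generate $C(G)$. It \emph{preserves} a $\K$-invariant state $\psi$ if $(\psi\otimes1)a=\psi\otimes1$.
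\end{definition}

This is the form in which faithfulness is used in the proofs of \cite{ABRR}. Comparing coefficients in Lemma \ref{lem:unbraid} gives the following dictionary.
\begin{itemize}
\item $\eta_a$ is equivariant if and only if $a$ is invariant.
\item $\eta_a$ is coassociative if and only if $\Delta_G(a)=j_1(a)j_2(a)$.
\item The density condition holds if and only if $a$ has dense range on $C(G)^n$. Since a dense right ideal of $M_n(C(G))$ contains $1$, this means that $a$ is right invertible.
\item By (R1), $\eta_a$ preserves $\psi$ if and only if $\alpha_{a^\flat}$ does.
\end{itemize}

\begin{definition}
The category $\cC(B)$ has as objects the pairs $(G,\eta)$ with $\eta$ an action of $G$ on $B$. A morphism $(G_1,\eta_1)\to(G_2,\eta_2)$ is an equivariant unital $*$-homomorphism $\theta\colon C(G_2)\to C(G_1)$ that respects the comultiplications and satisfies $(\id\boxtimes\theta)\eta_2=\eta_1$. Let $\cC(B,\psi)$ be the full subcategory of actions preserving $\psi$. The \emph{braided quantum symmetry group} of $B$ is a terminal object of $\cC(B)$.
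\end{definition}

The last condition on $\theta$ says that $\theta(a_2)=a_1$. All actions constructed below are faithful. The statements and proofs are therefore unchanged if one admits only faithful actions, as in \cite{ABRR}.

We say that a compact quantum group $H$ is an \emph{overgroup} of $K$ if it has an action $\alpha_u$ on $B$ such that the entries of $u$ generate $\cO(H)$ and there is a $*$-homomorphism $p\colon\cO(H)\to\cO(K)$ with $p(u)=v$. An overgroup preserves a faithful state, which makes $V$ an object of $\Rep H$. Every object of $\Rep H$ then embeds in a sum of tensor powers of $V$.

Let $\cD\subseteq\Rep H$ be $R$-central. In the defining model, $(t^V)^\flat=\pi(u)$. So Lemma \ref{lem:unbraid} and Theorem \ref{thm:constr} show that $t^V$ is the matrix of an action of $H_{R,\cD}$ on $B$. This action preserves every $H$-invariant state. It is faithful, since by \eqref{eq:t} the entries of $t^V$ generate $\cO(H_{R,\cD})$.

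We recall the following from \cite{Wan,Ban02}. For a faithful state $\psi$, the $*$-algebra $\cO(\Aut^+(B,\psi))$ is universally generated by the entries of a unitary $u$ on $V$ such that $\alpha_u$ is a unital $*$-homomorphism preserving $\psi$. For unitary $u$, this requirement is equivalent to
\begin{equation}\label{eq:wang}
u(\nu\otimes1)=\nu\otimes1,\qquad u(m\otimes1)=(m\otimes1)u_{13}u_{23}.
\end{equation}
Write $\psi=\bigoplus_k\Tr(Q_k\,\cdot)$. One calls $\psi$ a \emph{$\delta$-form} if $\Tr(Q_k^{-1})$ does not depend on $k$. In that case the fixed vectors of $u$ are the multiples of $1$, so $\psi$ is the only state preserved by $\Aut^+(B,\psi)$.

If $\psi$ is $\K$-invariant, then $\Aut^+(B,\psi)$ is an overgroup of $K$, and we define
\[
\Aut_R^+(B,\psi)=\Aut^+(B,\psi)_R.
\]

\begin{theorem}\label{thm:state}
Let $\psi$ be a faithful $\K$-invariant state. Then $\Aut^+_R(B,\psi)$ is terminal in $\cC(B,\psi)$. Its $\mathrm{C}^*$-algebra is universally generated by the entries of a unitary $a$ on $V$ satisfying \eqref{eq:pres}.
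\end{theorem}

\begin{proof}
Put $H=\Aut^+(B,\psi)$. Let $(G,\eta_a)$ be an object of $\cC(B,\psi)$, and let $L$ be a faithful covariant representation of $C(G)$. Then $\alpha_{a^\flat}$ is a unital $*$-homomorphism preserving $\psi$, so $a^\flat$ is an isometry of $V\otimes L$. It is right invertible, hence unitary. Thus $\pi(u)=a^\flat$ defines a representation of $\cO(H)$, and this is a model because $a$ is invariant. We obtain an equivariant $*$-homomorphism $C(H_R)\to C(G)$ with $t^V\mapsto a$. It respects the comultiplications and is unique, because the entries of $t^V$ generate $C(H_R)$.

Let $A$ be the universal $\mathrm{C}^*$-algebra in the statement. By \eqref{eq:t}, the matrix $t^V$ satisfies \eqref{eq:pres}, so there is a map $A\to C(H_R)$. To construct its inverse, consider $a'=v_{13}^*a_{12}v_{13}$, a unitary matrix over $A\otimes C(K)$. By (R3), $R_{21}v_{14}v_{24}=v_{24}v_{14}R_{21}$. Hence $v_{14}R_{21}v_{24}^*=v_{24}^*R_{21}v_{14}$, and
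\[
a'\odot a'=R_{21}^*v_{14}^*a_{13}v_{14}R_{21}v_{24}^*a_{23}v_{24}=(v_{14}v_{24})^*(a\odot a)(v_{14}v_{24}).
\]
As $m$ and $\nu$ are intertwiners, $a'$ satisfies \eqref{eq:pres}. So $a\mapsto a'$ defines an action of $K$ on $A$, which is injective because the counit of $C(K)$ is bounded. Thus $A$ is a $\K$-$\mathrm{C}^*$-algebra and $a$ is invariant. In a faithful covariant representation of $A$, Lemma \ref{lem:flat}(1) turns \eqref{eq:pres} into the relations \eqref{eq:wang} for $a^\flat$. This gives a model, and hence the inverse map.
\end{proof}

To dispense with the state, we attach an ordinary quantum group to an arbitrary braided action.

\begin{proposition}\label{prop:env}
Let $(G,\eta_a)\in\cC(B)$, and let $L$ be a faithful covariant representation of $C(G)$. There are an overgroup $H$ of $K$ and a model $(L,\pi)$ of $H$ with $t^V=a$ having the following property:
\begin{itemize}
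\item[$(*)$] a linear map $X\to Y$ that intertwines $p(u^X)$ with $p(u^Y)$, and $\pi(u^X)$ with $\pi(u^Y)$, is an $H$-intertwiner.
\end{itemize}
\end{proposition}

\begin{proof}
Let $v$ act on $V\otimes L^2(\K)$. A \emph{word} is an operator $w^{(1)}_{12}w^{(2)}_{13}\cdots w^{(r)}_{1,r+1}$, where $r\ge1$ and each letter $w^{(i)}$ is $v$ or $a^\flat$. Since $a$ is right invertible, there is $0<\varepsilon\le1$ with $\varepsilon\le aa^*\le\varepsilon^{-1}$. We claim that
\[
\varepsilon\le ww^*\le\varepsilon^{-1}\quad\text{for every word }w.
\]
By \eqref{eq:swap}, two adjacent letters $a^\flat$ and $v$ can be interchanged by a unitary equivalence. So we may assume that all the letters $v$ come first. As $v$ is unitary, it remains to treat $w=a^\flat_{12}\cdots a^\flat_{1,k+1}$. By Lemma \ref{lem:flat}(3) and induction, this word is unitarily equivalent to $(j_1(a)\cdots j_k(a))^\flat$. Now $j_1(a)\cdots j_k(a)=\Delta_G^{(k)}(a)$, where $\Delta_G^{(k)}\colon C(G)\to C(G)^{\boxtimes k}$ is the iterated comultiplication. This is a unital $*$-homomorphism, so the claim follows.

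Let $u$ be the direct sum of all words, and let $D$ be the unital $\mathrm{C}^*$-algebra generated by its entries. By the claim, $u$ is bounded and right invertible over $D$. The matrix $u_{12}u_{13}$ is again a direct sum of words, so $u\mapsto u_{12}u_{13}$ defines a $*$-homomorphism $D\to D\otimes D$.

For each word $w$, the map $\alpha_w$ is a composite of unital $*$-homomorphisms. So $\alpha_u$ is a unital $*$-homomorphism. Writing $e_j^*=\sum_iF_{ij}e_i$, we get $uF=F\overline u$, and therefore $\overline u$ is also right invertible. By Lemma \ref{lem:onesided}, $(D,u)$ is a compact matrix quantum group $H$.

Compression to the one-letter words defines $p$ and $\pi$. They satisfy \eqref{eq:model} because $a$ is invariant. Finally, each $u^X$ is the direct sum of all words in $p(u^X)$ and $\pi(u^X)$, which gives $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Part (1) follows from Theorem \ref{thm:state} and Proposition \ref{prop:K}.

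For the other parts we use a standard rescaling. Suppose that a compact quantum group preserves a faithful state $\psi=\bigoplus_k\Tr(Q_k\,\cdot)$. The central element $z=mm^*(1)=\bigoplus_k\Tr(Q_k^{-1})1$ is then fixed. Hence the quantum group also preserves $\psi'=\psi(z\,\cdot)/\psi(z)$. The state $\psi'$ is a $\delta$-form, and it is tracial only if $\psi$ is.

Apply this to the overgroup $H$ of Proposition \ref{prop:env}. We obtain a $\delta$-form preserved by $\alpha_v$ and $\alpha_{a^\flat}$, and hence by $\eta_a$. Thus every object of $\cC(B)$ preserves a $\K$-invariant $\delta$-form. This proves (2).

Since $v$ is unitary for the inner product of $\tr$, a state $\tr(q\,\cdot)$ is $\K$-invariant exactly when $q\in B^{\K}$. Suppose that $B^{\K}$ is central. Then every invariant state is tracial. The only tracial $\delta$-form is $\tr$, so $\cC(B)=\cC(B,\tr)$. By Theorem \ref{thm:state}, $\Aut^+_R(B,\tr)$ is terminal.

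Suppose that $B^{\K}$ is not central. Then it contains a noncentral positive invertible element, so there is a nontracial faithful invariant state. Rescaling it gives an invariant $\delta$-form different from $\tr$. Assume that $\cC(B)$ has a terminal object. By (2) it preserves an invariant state $\psi_0$, and then every object of $\cC(B)$ preserves $\psi_0$. Let $\psi$ be any invariant $\delta$-form. In $\Aut_R^+(B,\psi)$ we have $(\psi_0\otimes1)t^V=\psi_0\otimes1$. Since $\iota$ is unital and injective, $(\psi_0\otimes1)u=\psi_0\otimes1$ in $\Aut^+(B,\psi)$. This forces $\psi=\psi_0$. So there is only one invariant $\delta$-form, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For $B=C(X_N)$ the criterion of Theorem \ref{thm:B} always holds, and $\Aut^+(B,\tr)=S_N^+$. Now apply Theorems \ref{thm:state} and \ref{thm:constr}.
\end{proof}

\begin{example}[Anyons]\label{ex:anyon}
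Let $\Z_N$ act on $X_N$ by translation, let $\omega$ be a primitive $N$-th root of unity, and let $z\in C(\Z_N)$ be the character $t\mapsto\omega^t$. Let $R$ act by $\omega^{-kl}$ on tensors of bidegree $(k,l)$. The algebra $C(X_N)$ has an orthonormal basis $(e_i)_{i\in\Z_N}$ with $\rho(e_i)=e_i\otimes z^i$ and $e_ie_j=e_{i+j}$. In this basis, the second relation in \eqref{eq:pres} reads
\[
a_{k,i+j}=\sum_l\omega^{-l(i-k+l)}a_{k-l,i}\,a_{lj}.
\]
This is the setting of \cite{ABRR}, and the terminal object is their $S_N^+(R)$.
\end{example}

\begin{example}[Nonabelian statistics]
Let $r\ge3$, and let $\K$ be the finite quantum group whose representations are the unitary Yetter--Drinfeld modules of the symmetric group $S_r$. The braiding is $\xi\otimes\zeta\mapsto g\zeta\otimes\xi$ for $\xi$ of degree $g$.

Consider the set of the $r(r-1)$ pairs $(i,j)$ with $i\ne j$, with its natural $S_r$-action and its minimal projections $p_{ij}$. Give $p_{ij}+p_{ji}$ the trivial degree, and give $x_{ij}=p_{ij}-p_{ji}$ the degree $(i\,j)$. This defines an action of $\K$ on the set, to which Theorem \ref{thm:A} applies. Braiding with $x_{12}$ and with $x_{23}$ applies the noncommuting permutations $(1\,2)$ and $(2\,3)$. So this braiding does not come from a bicharacter of an abelian group.
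\end{example}

\begin{example}[Matrix algebras]
Let $r\ge2$. The action of $\Z_r\times\Z_r$ on $M_r(\C)$ by the clock and shift matrices has only scalar fixed points. So the braided quantum symmetry group of $M_r(\C)$ exists for every R-matrix on this group. It never exists for an action of a cyclic group or of the circle on $M_r(\C)$, since such an action fixes a maximal abelian subalgebra.
\end{example}

We turn to the classification. For a faithful action $(G,\eta_a)$, let $\cO(G)$ be the $*$-algebra generated by the entries of $a$. Write $G_1\le G_2$ if $a_2\mapsto a_1$ defines a $*$-homomorphism $\cO(G_2)\to\cO(G_1)$. In Theorem \ref{thm:C}, we identify $G_1$ and $G_2$ when $G_1\le G_2\le G_1$. For overgroups with $R$-central subcategories, write $(H_1,\cD_1)\le(H_2,\cD_2)$ if $u_2\mapsto u_1$ defines a $*$-homomorphism $\cO(H_2)\to\cO(H_1)$ and restriction carries $\cD_2$ into $\cD_1$.

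\begin{proof}[Proof of Theorem \ref{thm:C}]
We first prove surjectivity. Let $(G,\eta_a)$ be faithful, and take $H$ and $(L,\pi)$ from Proposition \ref{prop:env}. By \eqref{eq:t}, all the matrices $t^X$ of this model have entries in $C(G)$. Put
\[
\cD=\{Y\in\Rep H: t^Y=1\}.
\]
By \eqref{eq:t}, this class is closed under sums, subobjects and tensor products. If $t^Y=1$, then $t^{Y\otimes\overline Y}=t^{\overline Y}_{23}$ fixes a nondegenerate vector of $Y\otimes\overline Y$, so $t^{\overline Y}=1$. Thus $\cD$ is a tensor subcategory.

For $Y\in\cD$ we have $\pi(u^Y)=R_{Y,L}^*$. So a $\K$-fixed vector of $Y$ is fixed by $\pi(u^Y)$, and $(*)$ gives (C1). Similarly, (R3) and Lemma \ref{lem:flat}(2) show that $R_{Y,X}\Sigma$ satisfies the hypotheses of $(*)$, which gives (C2). Hence $\cD$ is $R$-central and $(L,\pi)$ is a $\cD$-model. We obtain a surjection $\theta\colon C(H_{R,\cD})\to C(G)$ with $t^V\mapsto a$, which respects the comultiplications. We must show that it is injective on $\cO(H_{R,\cD})$.

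Since $a$ is invariant and its entries generate $C(G)$, the coaction on $C(G)$ takes values in $C(G)\otimes C(K)$. Averaging a faithful state with the faithful Haar state of $K$ gives a faithful invariant state $\omega$ on $C(G)$. The contraction $\omega(t^X)$ is a $\K$-intertwiner. As $t^X$ is unitary and $\omega$ is faithful, its fixed space is
\[
X_0=\{\xi\in X: t^X(\xi\otimes1)=\xi\otimes1\}.
\]
The projection onto $X_0$ is therefore a $\K$-intertwiner commuting with $t^X$. By (R1) it commutes with $\pi(u^X)$, so by $(*)$ it is an $H$-intertwiner. By the definition of $\cD$, this projection is $P_X$.

The state $\omega^{\boxtimes k}\circ\Delta_G^{(k)}$ sends $t^X$ to $\omega(t^X)^k$. Let $h_G$ be a weak$^*$ cluster point of the Ces\`aro means of these states. By the mean ergodic theorem, $h_G(t^X)=P_X$. So $h_G\circ\theta$ is the state $h$ of Theorem \ref{thm:constr}. Since $h$ is faithful on $\cO(H_{R,\cD})$, the map $\theta$ is injective there.

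It remains to compare the orders; this also proves injectivity. Put $G_i=(H_i)_{R,\cD_i}$. If $(H_1,\cD_1)\le(H_2,\cD_2)$, then every $\cD_1$-model is a $\cD_2$-model, so $G_1\le G_2$.

For the converse, note two consequences of the identity $h(t^X)=P_X$ in $H_{R,\cD}$. First, $\cD=\{Y:t^Y=1\}$. Second, a vector fixed by $t^X$ lies in $P_XX$. By (C1), the $H$-fixed vectors of $X$ are therefore exactly those fixed by both $\K$ and $t^X$.

Now suppose that $G_1\le G_2$. Since $t^{V^{\otimes k}}=t^V\odot\dots\odot t^V$, every $H_2$-fixed vector of $V^{\otimes k}$ is $H_1$-fixed. Choose a faithful $H_2$-invariant state $\psi$. It is preserved by $\K$ and by $G_1$. So the vector representing $\psi$ in an $H_1$-invariant inner product is $H_1$-fixed, that is, $H_1$ preserves $\psi$. Thus $u_1$ and $u_2$ are self-conjugate unitary representations on the same Hilbert space. Tannaka--Krein duality now gives a $*$-homomorphism $\cO(H_2)\to\cO(H_1)$ with $u_2\mapsto u_1$. By \eqref{eq:t}, the map $\cO(G_2)\to\cO(G_1)$ sends $t^Y$ to the matrix of the restriction of $Y$. So restriction carries $\cD_2$ into $\cD_1$.
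\end{proof}

In the setting of \cite{ABRR}, the theorem takes the following form.

\begin{corollary}
Keep the notation of Example \ref{ex:anyon}. Up to completion, the anyonic compact quantum groups acting faithfully on $X_N$ correspond bijectively to triples $(H,k,g)$. Here $\Z_N\subseteq H\subseteq S_N^+$, the integer $k$ is a positive divisor of $N$, and $g\in\cO(H)$ is a group-like element satisfying
\[
p(g)=z^k,\qquad g^{N/k}=1,\qquad gu_{ij}=\omega^{k(j-i)}u_{ij}g\quad(i,j\in\Z_N).
\]
\end{corollary}

\begin{proof}
Condition (C1) says that the irreducible objects of $\cD$ form a group of group-like elements on which $p$ is injective. Such a group has a unique generator $g$ with $p(g)=z^k$, where $N/k$ is its order. By (R1) and (R2), it suffices to check (C2) for $X=V$ and $Y=g$. There it is the last relation.
\end{proof}

\section{Applications to graphs}\label{sec:graph}

Let $\Gamma$ be a graph with vertex set $X_N$; it may be directed or weighted. Let $A_\Gamma$ be its adjacency matrix, acting on $V=C(X_N)$. An action of $\K$ on $\Gamma$ is an action on $X_N$ for which $A_\Gamma$ is an intertwiner. Following \cite{ABRR}, let $\cC(\Gamma)$ be the full subcategory of $\cC(C(X_N))$ consisting of the actions whose matrix commutes with $A_\Gamma\otimes1$. The braided quantum symmetry group of $\Gamma$ is a terminal object of $\cC(\Gamma)$.

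Recall from \cite{Ban05} that $\Aut^+(\Gamma)\subseteq S_N^+$ is defined by requiring $u$ to commute with $A_\Gamma\otimes1$. It is an overgroup of $K$.

\begin{proof}[Proof of Theorem \ref{thm:D}]
By \eqref{eq:t}, $\Aut^+(\Gamma)_R$ belongs to $\cC(\Gamma)$. Let $(G,\eta_a)\in\cC(\Gamma)$, and let $L$ be a faithful covariant representation of $C(G)$. By Theorem \ref{thm:B} the action preserves $\tr$. As in the proof of Theorem \ref{thm:state}, $\pi(u)=a^\flat$ then defines a model of $S_N^+$.

By (R1), $A_\Gamma\otimes1$ commutes with $R_{V,L}$, and hence with $a^\flat$. So this is a model of $\Aut^+(\Gamma)$. It gives a morphism $G\to\Aut^+(\Gamma)_R$ with $t^V\mapsto a$, which is unique by faithfulness.
\end{proof}

\begin{corollary}
The $\mathrm{C}^*$-algebra of the braided quantum symmetry group of $\Gamma$ is finite dimensional if and only if $\cO(\Aut^+(\Gamma))$ is, and then their dimensions agree. In particular, if $\Gamma$ has no quantum symmetry, the dimension is $|\Aut(\Gamma)|$ for every $\K$, every $R$ and every action.
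\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:D} with the last assertion of Theorem \ref{thm:constr}.
\end{proof}

\appendix
\section{}\label{app}

We prove here Proposition \ref{prop:K} and the lemma used in Proposition \ref{prop:env}. Both rely on Woronowicz's criterion \cite[Proposition 1.1.4]{NT}. It says that a unital $\mathrm{C}^*$-algebra generated by the entries of a matrix $w$, with a comultiplication $w\mapsto w_{12}w_{13}$, is a compact quantum group as soon as $w$ and $\overline w$ are invertible.

The first lemma says that all finite dimensional unitary representations of a quasitriangular $\K$ are admissible in the sense of So{\l}tan \cite{Sol}. The link between admissibility and the scaling group is due to Das, Daws and Salmi \cite{DDS}. We combine it with an analytic form of Radford's formula for $S^4$.

\begin{lemma}\label{lem:adm}
If $U$ is a finite dimensional unitary representation of $\K$, then $\overline U$ is invertible.
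\end{lemma}

\begin{proof}
We use the following facts from \cite{KV}. The scaling group $\tau$ and the modular groups $\sigma,\sigma'$ of the left and right Haar weights commute, and
\[
\Delta\tau_t=(\tau_t\otimes\tau_t)\Delta,\qquad\Delta\sigma_t=(\tau_t\otimes\sigma_t)\Delta,\qquad\Delta\sigma'_t=(\sigma'_t\otimes\tau_{-t})\Delta.
\]
Moreover, $\sigma'_t=\mathrm{Ad}(\delta^{it})\sigma_t$, where the modular element $\delta$ is group-like. An element $x\in L^\infty(\K)$ with $\Delta(x)=1\otimes x$ or $\Delta(x)=x\otimes1$ is a scalar.

Let $E$ be the span of the entries of $U$. Put $\gamma_t=\tau_{-t}\sigma_t$ and $\gamma'_t=\tau_t\sigma'_t$. Then $\Delta\gamma_t=(\id\otimes\gamma_t)\Delta$ and $\Delta\gamma'_t=(\gamma'_t\otimes\id)\Delta$. So the matrices $y=U^*\gamma_t(U)$ and $y'=\gamma'_t(U)U^*$ satisfy $\Delta(y)=y_{13}$ and $\Delta(y')=y'_{12}$. They therefore have scalar entries, which gives $\gamma_t(E)=\gamma'_t(E)=E$.

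By (R3), the representations $\delta^{it}\otimes U$ and $U\otimes\delta^{it}$ are equivalent, so $\delta^{it}E=E\delta^{it}$. Since $\gamma'_t\gamma_{-t}=\tau_{2t}\mathrm{Ad}(\delta^{it})$, the space $E$ is $\tau$-invariant.

The finite dimensional spaces $E$ and $E^*$ thus lie in the domain of $\tau_{-i/2}$, which is the domain of the antipode $S$. The antipode is antimultiplicative and satisfies $S(U_{ij})=U_{ji}^*$. Applying it to the entries of $UU^*=U^*U=1$ gives $S(\overline U)\overline U=\overline US(\overline U)=1$.
\end{proof}

The next lemma is a case of the theorem of Longo and Roberts \cite{LR} that a unitary braiding forces amenability. We include a direct proof.

\begin{lemma}\label{lem:LR}
Let $K$ be a compact matrix quantum group such that $\Rep K$ has a unitary braiding. Then $K$ is of Kac type and coamenable.
\end{lemma}

\begin{proof}
Fix $X\in\Rep K$. By (R1) and (R2), the formula $R_{X,Y}=\sum_{i,j}\lambda_X(u^Y_{ij})\otimes e_{ij}$ defines a unital homomorphism $\lambda_X\colon\cO(K)\to\B(X)$. It is a $*$-homomorphism because each $R_{X,Y}$ is unitary.

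Let $Y$ be irreducible. In a suitable orthonormal basis $(f_i)$, the conjugate $\overline Y$ has the unitary matrix $((q_i/q_j)^{1/2}(u^{Y}_{ij})^*)$, where $q_i>0$ and $\sum q_i=\sum q_i^{-1}$. Let $s_{ij}$ be the normalized trace of $\lambda_X((u^{Y}_{ij})^*u^Y_{ij})$. Both $(s_{ij})$ and $(s_{ij}q_i/q_j)$ are doubly stochastic, so
\[
\sum_{i,j}s_{ij}\bigl(q_i/q_j-1-\log(q_i/q_j)\bigr)=0.
\]
Every term is nonnegative, so $s_{ij}=0$ unless $q_i=q_j$. Hence $R_{X,Y}$ commutes with $1\otimes\mathrm{diag}(q_i)$.

Take $X=\overline Y$. By (R3), $R_{\overline Y,Y}\Sigma$ maps the fixed vector $\sum q_i^{1/2}f_i\otimes\overline f_i$ to a unimodular multiple of the fixed vector $\sum q_i^{-1/2}\overline f_i\otimes f_i$. Comparing the norms of the components in each eigenspace of $\mathrm{diag}(q_i)$ gives $q_i=1$. So $K$ is of Kac type.

Let $W$ be a self-conjugate generating representation, and let $s\in\B(W)$ have trace zero. Since $\overline{u^W}$ is unitary, $(\id\otimes\Tr)(R_{X,W}(1\otimes s)R_{X,W}^*)=0$ for every $X$. Consequently the elements
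\[
s_k=R_{W^{\otimes k},W}(1\otimes s)R_{W^{\otimes k},W}^*\otimes1\in\B(W^{\otimes(r+1)}),\qquad0\le k\le r,
\]
are mutually orthogonal for the trace. By (R3), each is conjugate to $s_0$ by a unitary intertwiner.

Let $\mu$ be the normalized trace of $\B(W)$ and let $\mu_s=\mu(s\,\cdot)$, both viewed as functionals on $\ell^\infty(\widehat K)$. An element $x\in\ell^\infty(\widehat K)$ commutes with all intertwiners. So $(\mu_s*\mu^{*r})(x)$ is the normalized trace of $s_kx$ on $W^{\otimes(r+1)}$, for every $k$. Averaging over $k$ gives
\[
\|\mu_s*\mu^{*r}\|\le\|s\|/\sqrt{r+1}.
\]
Let $M$ be a weak$^*$ cluster point of the Ces\`aro means of the $\mu^{*r}$. Then $\mu*M=M$ and $\mu_s*M=0$, so $f*M=f(1)M$ for all $f\in\B(W)^*$. Convolution products of such $f$ span a dense subspace of $\ell^1(\widehat K)$, so $M$ is a left invariant mean. A discrete quantum group with an invariant mean has a coamenable dual \cite{Tom}.
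\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:K}]
By \cite{Vae}, an action of a locally compact quantum group on a von Neumann algebra is implemented by a unitary representation $U$ on the standard Hilbert space. For $B$ this space is finite dimensional. By Lemma \ref{lem:adm}, the entries of $U$ generate a compact quantum group, and $\rho=U(\cdot\otimes1)U^*$ is an action of it. So $v$ and $\overline v$ are invertible, and the entries of $v$ generate a compact matrix quantum group $K$ with $C(K)\subseteq\cM(C)$.

The category $\Rep K$ is a full tensor subcategory of the representations of $\K$, so Lemma \ref{lem:LR} applies. By coamenability, the universal and reduced completions of $\cO(K)$ coincide, and hence both equal $C(K)$. So the counit is bounded and the Haar state is faithful.

Make $v$ unitary by means of a faithful invariant state, and let $\lambda(b)$ be left multiplication by $b$. Then $(\lambda\otimes\id)\rho(b)=v(\lambda(b)\otimes1)v^*$. Since $K$ is of Kac type, $\overline v$ is unitary, so conjugation by $v$ preserves $\Tr$. Thus $\tr=\Tr(\lambda(\cdot))/\dim B$ is invariant.
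\end{proof}

The last lemma shows that one-sided inverses suffice in Woronowicz's criterion. The first half of the proof is Van Daele's construction of the Haar state \cite{VD}, carried out with one cancellation law.

\begin{lemma}\label{lem:onesided}
Let $D$ be a unital $\mathrm{C}^*$-algebra generated by the entries of a matrix $w$. Let $\Delta\colon D\to D\otimes D$ be a unital $*$-homomorphism with $\Delta(w)=w_{12}w_{13}$. If $w$ and $\overline w$ are right invertible, then both are invertible.
\end{lemma}

\begin{proof}
The elements $x$ with $x\otimes1\in\Delta(D)(1\otimes D)$ form a closed unital subalgebra. By right invertibility it contains the entries of $w$ and $\overline w$. Hence $\Delta(D)(1\otimes D)=D\otimes D$.

Let $\omega$ be a faithful state, and let $h$ be a cluster point of the Ces\`aro means of its convolution powers. Then $\omega*h=h*\omega=h$. For $x\in D$ put $b=(h\otimes\id)\Delta(x)$, so that $(\omega\otimes\id)\Delta(b)=b$. Expanding shows that $k=\Delta(b)-1\otimes b$ satisfies $(\omega\otimes h)(k^*k)=0$. So $(\omega\otimes h)((c\otimes c')k)=0$ for all $c,c'\in D$. With $T=(1\otimes c')\Delta(x)$, this reads
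\[
(h\otimes\omega\otimes h)\bigl((1\otimes c\otimes1)(\Delta\otimes\id)(T)\bigr)=\omega(c)(h\otimes h)(T).
\]
Such elements $T$ are total in $D\otimes D$, so we may take $T=x\otimes1$. As $\omega$ is faithful, we obtain $(h\otimes\id)\Delta(x)=h(x)1$.

Now let $y$ be any square matrix over $D$ such that $\Delta(y)=y_{12}y_{13}$ and both $y$ and $\overline y$ are right invertible. We show by induction on its size that $y$ is invertible. The same then holds for $\overline y$ by symmetry.

The positive scalar matrix $Q=h(y^*y)$ satisfies $y^*(Q\otimes1)y=Q\otimes1$, so $\ker Q$ is a $y$-invariant subspace. Also $\Tr Q=\Tr h(\overline y\,\overline y^*)>0$, because $\overline y\,\overline y^*$ is invertible. If $y$ has no nonzero proper invariant subspace, then $Q$ is invertible. So $y$ is left invertible, and hence invertible.

Otherwise, after a scalar change of basis,
\[
y=\begin{pmatrix}y_0&*\\0&y_1\end{pmatrix}
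\]
with smaller matrices satisfying $\Delta(y_i)=(y_i)_{12}(y_i)_{13}$. The matrices $y_1$ and $\overline y_1$ are right invertible, hence invertible by induction. Any right inverses of $y$ and $\overline y$ are therefore block upper triangular. So $y_0$ and $\overline y_0$ are right invertible, hence invertible by induction. It follows that $y$ is invertible.
\end{proof}

\end{document}
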